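# Stable vegetation patterns far from onset when growth outpaces susceptibility to non-local competition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Voort, Martinez-Garcia and Doelman showed that slowly spreading uniform vegetation is Turing unstable, under any competition kernel, when local growth outpaces susceptibility to competition. We prove that this mechanism produces stable patterns of large amplitude, assuming linear growth, sublinear susceptibility and at least quadratic competitive impact. For every kernel of range $\ell$ and every wavelength between $\ell$ and $2\ell$, a periodic pattern exists and is spectrally stable on the whole line once the ratio of spread to growth is small. For shorter wavelengths we derive an explicit stability criterion. This proves that the Busse balloon of their growth-outpacing-susceptibility model is unbounded, and disproves their conjecture on the phase of the competitive pressure. It also gives stable patterns in models that have no Turing instability at any diffusion rate.

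## 1 Introduction

Dryland vegetation often forms evenly spaced patches separated by bare soil. Scalar models with an interaction kernel have long been used to explain this [1], and competition alone can be enough. The usual explanation is that patches lying between one and two interaction ranges apart escape each other's competition, while jointly suppressing growth in the gap [2, 3].

Van der Voort, Martinez-Garcia and Doelman [4] classified the Turing instabilities of

$$u_t=g(u)-s(u)\,(\phi*c(u))+Du_{xx}.$$

Besides the known route through a sign-changing Fourier transform $\hat\phi$, they found one that works for every kernel: $g/s$ increases at the uniform equilibrium. Their analysis is linear, so it does not establish that stable patterns exist. From simulations they inferred that the Busse balloon, the set of wavenumbers and parameters with stable patterns, is unbounded. They also conjectured that the sign of $\hat\phi(k)$ determines where competition peaks in any stable pattern of wavenumber $k$.

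Later work treats linear instability with root allometry [5] and the weakly nonlinear regime of related models [6, 7], with numerical continuation further from onset [6]. For the non-local Fisher-KPP equation, stability has been analysed near onset [8]. Away from onset there are existence results [9] and matched asymptotics for the top-hat kernel [10]. Single pulses in a bistable model were constructed in [11]. We know of no earlier proof, for this class of models, that large-amplitude periodic patterns are stable against perturbations of all wavelengths.

Here we give such a proof. The splitting of the spectrum into a non-local eigenvalue problem and small translational eigenvalues comes from the theory of spikes in reaction-diffusion systems [12–14]; see [15] for a recent classification of the non-local eigenvalue problem arising there. Our limiting patches are compactly supported, and the kernel may be discontinuous. The main difficulty is that patches further apart than $\ell$ interact exponentially weakly. We determine the sign of that interaction by a positivity argument.

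Section 2 introduces the model class. Section 3 establishes existence and stability, and Section 4 applies the results to the questions raised in [4]. Technical proofs are in the appendices.

## 2 A class of single-component models

### 2.1 Model formulation

As in both benchmark models of [4], we take linear growth:

$$u_t=au-s(u)\,(\phi*c(u))+Du_{xx},\qquad x\in\mathbb R. \tag{2.1}$$

The susceptibility $s$ and the competitive impact $c$ belong to $C^2[0,\infty)$, vanish at $0$ and are positive elsewhere. We assume

$$0\le \frac{us'(u)}{s(u)}\le1,\qquad \lim_{u\to\infty}\frac{us'(u)}{s(u)}=q<1, \tag{2.2}$$

$$2\le \frac{uc'(u)}{c(u)}\le \text{const},\qquad \lim_{u\to\infty}\frac{uc'(u)}{c(u)}=r. \tag{2.3}$$

Condition (2.2) says that growth keeps pace with susceptibility at every density and outpaces it at high density. It implies that $s(u)/u$ is non-increasing and that $s'(0)>0$. The growth-outpacing-susceptibility (GOS) model of [4] has $s(u)=bu/(1+c_0u)$ and $c(u)=u^2$, so $q=0$ and $r=2$.

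### 2.2 The kernel function $\phi(x)$

The kernel is non-negative, even, normalized, continuous at $0$ and non-increasing on $[0,\infty)$, with support $[-\ell,\ell]$. We call a wavelength $L\in(0,2\ell)$ *regular* if $\phi$ is $C^2$ near $L,2L,3L,\dots$. Every $L\in(\ell,2\ell)$ is regular, however rough the kernel. For regular $L$, set

$$\Phi_0(\theta)=\sum_{j\in\mathbb Z}\phi(jL)\cos j\theta,\quad \Phi_1(\theta)=2\sum_{j\ge1}\phi'(jL)\sin j\theta,\quad \Phi_2(\theta)=2\sum_{j\ge1}\phi''(jL)(1-\cos j\theta),$$

$$\Delta(\theta)=\Phi_0(\theta)-\frac{1-q}{r}\Phi_0(0),\qquad \Lambda(\theta)=\frac{\Phi_2(\theta)-\Phi_1(\theta)^2/\Delta(\theta)}{1-\cos\theta}. \tag{2.4}$$

Since $\Delta(0)>0$, the function $\Lambda$ extends analytically to $\theta=0$.

### 2.3 Scaling

Put $\varepsilon=\sqrt{D/a}$, $m=2/(1-q)$, $p=(1+q)/2$ and $R=m\pi/2$. The limiting patch is the compacton profile (cf. [16])

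$$U(y)=\cos^m(y/m)\ \text{ for }|y|\le R,\qquad U(y)=0\ \text{ otherwise},$$

which solves $U''+U=pU^q$ on $(-R,R)$. Define $\kappa$ and the amplitude $A$ by

$$\kappa=\frac{p}{\Phi_0(0)\int U^r},\qquad \frac{s(A)c(A)}{A}=\frac{\kappa a}{\varepsilon}.$$

Writing $u=Av(y,at)$ with $y=x/\varepsilon$ turns (2.1) into

$$v_t=v''+v-S(v)P,\qquad P=K*C(v), \tag{2.5}$$

where $K(y)=\kappa\phi(\varepsilon y)$, $S(v)=s(Av)/s(A)$ and $C(v)=c(Av)/c(A)$. The period becomes $T=2Y=L/\varepsilon$, and we write $I=[-Y,Y]$.

We let $\varepsilon\to0$ with $a$ bounded away from zero, which covers both $a\to\infty$ and $D\to0$. Then $A\to\infty$. By (2.2) and (2.3), $S\to v^q$ in $C^1_{\rm loc}(0,\infty)$, $C\to v^r$ in $C^1_{\rm loc}[0,\infty)$, and $C'(v)\le Mv$ on bounded sets. Throughout, $M$ denotes constants independent of $\varepsilon$.

Limits are taken along arbitrary sequences in which $L$ converges to a regular wavelength, passing to subsequences as needed. The theorems are therefore uniform on compact sets of wavelengths that satisfy their hypotheses.

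## 3 Far from homogeneous equilibrium

### 3.1 Existence of patch patterns

A *patch pattern* is a family of positive, even, $T$-periodic steady states of (2.5) with $v-U\to0$ uniformly on $I$.

**Theorem 1.** *For every regular $L\in(0,2\ell)$, a patch pattern exists for all small $\varepsilon$. Every patch pattern has the following properties for small $\varepsilon$.*

*(a) $v$ decreases on $[0,Y]$, $\ M^{-1}\le P\le M$, and $(v',P)\to(U',p)$ locally uniformly.*

*(b) For each $\beta>0$, $\ v+|v'|+S(v)+C'(v)\le Me^{-\beta|y|}$ on $I$.*

*(c) For each $R_1>R$ there are numbers $\omega\to\infty$ such that $v''\ge\omega^2v$ and $PS'(v)-1\ge\omega^2$ on $[R_1,Y]$. Moreover, $u=Av\to0$ uniformly there.*

The proof is in Appendix A. We repeatedly use the following comparison with $\cosh\omega(Y-t)$. If $f>0$ and $f''\ge\omega^2f$ on $[y,Y]$, and $f'(Y)=0$, then $f$ decreases and

$$f(t)\le2e^{-\omega(t-y)}f(y),\qquad y\le t\le Y. \tag{3.1}$$

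The bound $L<2\ell$ is sharp. Suppose a positive steady state has $s'(0)c(u)\le a/2$ on an interval of length $2\ell+\delta$. Then $Du''+au/2\le0$ on the middle part of length $\delta$, and Sturm comparison gives $\delta\le\sqrt2\,\pi\varepsilon$. Bare gaps are thus asymptotically no wider than $2\ell$.

### 3.2 Linear stability analysis

The linearization about a patch pattern is

$$\mathcal Lw=Hw-S(v)\,K*(C'(v)w),\qquad H=\partial_y^2+1-W,\qquad W=PS'(v)\ge0.$$

Let $\mathcal L_\theta$ be this operator on Bloch functions, $w(y+T)=e^{i\theta}w(y)$. The spectrum on $L^2(\mathbb R)$ is the union of the spectra of $\mathcal L_\theta$ over $\theta\in[-\pi,\pi]$. We call the pattern *stable* if:

- all eigenvalues of $\mathcal L_\theta$ satisfy $\operatorname{Re}\lambda\le-\delta\theta^2$ for some $\delta>0$;
- the only eigenvalue of $\mathcal L_0$ on the imaginary axis is $0$, and it is algebraically simple.

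We call it *unstable* if some eigenvalue has positive real part.

On a periodic domain containing any number of wavelengths, a stable pattern has a simple translational eigenvalue and all other eigenvalues in $\operatorname{Re}\lambda<0$. The generalized principle of linearized stability [17] then gives nonlinear stability there: nearby solutions converge exponentially to a translate.

The limiting operators act on $L^2(-R,R)$, with form domain $H^1_0$:

$$H_0=\partial_y^2+1-pqU^{q-1},\qquad \mathcal N_\theta w=H_0w-r\kappa\,\Phi_0(\theta)\,U^q\int U^{r-1}w.$$

Note that $H_0U=p(1-q)U^q$ and $H_0U'=0$. On odd functions $\mathcal N_\theta=H_0$. Its largest eigenvalue there is the simple eigenvalue $0$, because $U'<0$ on $(0,R)$.

The next three lemmas are proved in Appendices B and C.

**Lemma 1.** *Let $\lambda\to\lambda_0$, and let $|w|\le1$, $(H-\lambda)w=f$ and $|f|\le Me^{-\beta|y|}$ on $I$. Assume that $|w(\pm Y)|\le Me^{-\beta Y}$, or that $w$ is a Bloch function with bounded $\theta\in\mathbb C$. Then $|w|\le Me^{-\beta|y|}$ on $I$, and a subsequence converges uniformly to some $w_0\in H^1_0(-R,R)$, extended by zero. If $f\to f_0$ pointwise on $(-R,R)$, then $(H_0-\lambda_0)w_0=f_0$.*

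**Lemma 2.** *Let $\theta$ be real. On even functions, $\mathcal N_\theta$ has no eigenvalue with $\operatorname{Re}\lambda\ge0$ if $\Delta(\theta)>0$. It has a positive eigenvalue if $\Delta(\theta)<0$.*

**Lemma 3.** *Let $\varepsilon$ be small.*

*(i) If $\Delta(\theta)<0$ for some real $\theta$, the pattern is unstable.*

*(ii) Let $\Delta>0$ on $[-\theta_1,\theta_1]$, with $\theta_1\le\pi$. On a fixed symmetric complex neighbourhood $\Omega$ of this interval, $\mathcal L_\theta$ has a simple eigenvalue $\lambda(\theta)\to0$, and $0$ is a simple eigenvalue of $\mathcal N_\theta$. The function $\lambda(\theta)$ is holomorphic, even, real for real $\theta$, and zero at $\theta=0$. For $\theta\in[-\theta_1,\theta_1]$, all other eigenvalues have negative real part.*

It remains to find the sign of $\lambda(\theta)$. Take a convergent sequence of $\theta$ in $\Omega$, and let $\psi$ be the transposed eigenfunction:

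$$H\psi-C'(v)\,K*(S(v)\psi)=\lambda\psi,\qquad \psi(y+T)=e^{-i\theta}\psi(y). \tag{3.2}$$

By Lemmas 1 and 3, we can normalize $\psi$ so that $\psi\to U'$ uniformly and $|\psi|\le Me^{-2|y|}$ on $I$.

Let $\tilde C=(C(v)-C(v(Y)))\mathbf 1_I$. The pressure exerted by the $j$-th patch is $Q_j=(K*\tilde C)(\cdot-jT)$, and $P'=\sum_jQ_j'$. Multiply (3.2) by $v'$ and integrate over $I$, using $Hv'=S(v)P'$ and $v'(\pm Y)=0$. This gives the exact identity

$$\lambda\int_I\psi v'=\sum_{j\ne0}(1-e^{ij\theta})\int_I\psi S(v)Q_j'\;-\;(1-e^{i\theta})\,v''(Y)\,\psi(Y). \tag{3.3}$$

The sum is finite and describes competition between patches. The last term describes diffusion across the gap.

We also need the even part $\psi_e$ of $\psi$ on $I$. The convolution in (3.2) is an integral over $I$ against $\sum_je^{-ij\theta}K(\cdot-jT)$. On $[-T,T]$, the even part of this kernel is bounded and tends pointwise to $\kappa\Phi_0(\theta)$. Its odd part is bounded by $M\varepsilon|y|$ and equals $i\kappa\varepsilon y\Phi_1(\theta)+o(\varepsilon)$ for fixed $y$.

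Put $N=\|\psi_e\|_\infty+\varepsilon$ and $\Sigma=-\int yU^qU'$. Lemma 1, with $\beta=1$, applies to the even part of (3.2) divided by $N$. It gives $\psi_e/N\to\psi_1$ and $\varepsilon/N\to\tau$, where

$$H_0\psi_1=r\kappa U^{r-1}\Big(\Phi_0(\theta)\int U^q\psi_1+i\tau\Phi_1(\theta)\Sigma\Big).$$

If $\tau=0$, then $\psi_1$ is a non-zero even null vector of the transpose of $\mathcal N_\theta$, which is impossible. Hence $\tau>0$, and pairing with $U$ gives

$$\frac1\varepsilon\int_IS(v)\psi\;\longrightarrow\;-\,i\,\Sigma\,\frac{\Phi_1(\theta)}{\Delta(\theta)}. \tag{3.4}$$

### 3.3 Mechanisms for stability

#### 3.3.1 Direct competition between patches

**Theorem 2.** *Let $L<\ell$ be regular and $\varepsilon$ small. A patch pattern is stable if $\Delta>0$ and $\Lambda>0$ on $[0,\pi]$. It is unstable if, for some $\theta\in[0,\pi]$, either $\Delta(\theta)<0$, or $\Lambda(\theta)<0$ with $\Delta>0$ on $[0,\theta]$.*

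*Proof.* Expand $\phi$ about $jL$ in $Q_j'=(K*\tilde C')(\cdot-jT)$. Theorem 1(b) and dominated convergence give

$$\int_I\psi S(v)Q_j'=-\frac{p}{\Phi_0(0)}\Big(\varepsilon\phi'(jL)\int_IS(v)\psi+\varepsilon^2\phi''(jL)\Sigma\Big)+o(\varepsilon^2).$$

The last term of (3.3) is exponentially small. Using (3.4) and $p\Sigma=\frac12\int U^{1+q}=m\int U'^2$, we find

$$\frac{\lambda(\theta)}{\varepsilon^2}\longrightarrow-\frac{m}{\Phi_0(0)}\,(1-\cos\theta)\,\Lambda(\theta) \tag{3.5}$$

locally uniformly in $\Omega$. Both sides are holomorphic and vanish to second order at $0$. By the maximum modulus principle, the convergence stays uniform on $[-\theta_1,\theta_1]$ after division by $1-\cos\theta$. The claims now follow from Lemma 3. ∎

Ecologically, $\Delta<0$ means that some patches grow at their neighbours' expense, whereas $\Lambda<0$ means that patches drift away from equal spacing.

#### 3.3.2 Competition through the tails of patches

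For $L>\ell$ the limit (3.5) vanishes, and stability is decided by exponentially small terms. Our main result is that their sign does not depend on the kernel.

**Theorem 3.** *Assume (2.2) and (2.3). For every kernel as in Section 2.2 and every $L\in(\ell,2\ell)$, patch patterns are stable for all sufficiently small $\varepsilon$.*

*Proof.* Here $\Phi_0\equiv\phi(0)$, so $\Delta>0$ and Lemma 3 applies with $\theta_1=\pi$. Fix $R_1>R$.

*Step 1: the pressure from a neighbour.* Only $j=\pm1$ contribute to (3.3), and $Q_{-1}(y)=Q(-y)$, where $Q=Q_1$. Let $\mu$ be the positive measure $-d\phi$ on $(0,\ell]$, and put $d=(L-\ell)/\varepsilon$. Writing $\phi$ as a superposition of top-hats gives

$$Q'(y)=\kappa\int\tilde C(T-\xi/\varepsilon-y)\,d\mu(\xi)\ge0,\qquad y\in I.$$

The argument of $\tilde C$ is at least $d-y$. Thus $Q'\le Me^{y-d}$, and (3.3) gives $|\lambda|\le M(e^{-d}+e^{-Y})$. In particular, $\lambda T\to0$.

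By (3.1) and $C(\alpha v)\le\alpha C(v)$ for $\alpha\le1$, we have $\tilde C(t+1)\le2e^{-\omega}\tilde C(t)$ for $t\ge R_1$. Hence

$$Q'\text{ is non-decreasing on }[-Y,3],\qquad Q'(1)\le2e^{-\omega}Q'(2). \tag{3.6}$$

*Step 2: a positive solution in the gap.* We claim that

$$B(w):=\int_1^Y w'^2+(W-1)w^2\ge M^{-1}\|w\|_{H^1}^2\qquad\text{whenever }w(1)=0. \tag{3.7}$$

Since $W\ge0$, it suffices to prove this with the $L^2$ norm. If that fails, there are $w$ with $\|w\|_{L^2}=1$ and $\limsup B(w)\le0$. They are bounded in $H^1$, and by Theorem 1(c) they converge in $L^2$ to some $w_0$ supported in $[1,R]$. By Fatou's lemma, the quadratic form of $H_0$ is non-negative at the odd extension of $w_0$. That extension must then be a multiple of $U'$, although it vanishes on $(0,1)$. This contradiction proves (3.7).

Let $z$ solve $Hz=0$ with $z(1)=1$ and $z'(Y)=0$, and extend it to $[1,T-1]$ by reflection. Condition (2.2) gives

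$$Hv=P\,\big(S(v)-vS'(v)\big)\ge0.$$

Testing with $(v/v(1)-z)_+$ and using (3.7) yields $z\ge v/v(1)$. In particular, $C'(v)\le Mz$.

For $1\le y\le R_1$, test $Hz=0$ with $w=(z-z(y))_+\mathbf 1_{[y,Y]}$. This gives $B(w)\le z(y)\int_1^{R_1}w$, so $z\le Mz(y)$ on $[y,Y]$. On $[R_1,Y]$, estimate (3.1) applies to $z$. Therefore

$$\gamma(t):=z(t)^2\int_1^tz^{-2}$$

is bounded on $[1,Y]$ and tends to zero uniformly on $[R_1+1,Y]$. Extend $\gamma$ by reflection too.

*Step 3: the shape of $\psi$ in the gap.* Let $G=K*(S(v)\psi)$. Near $0$ it tends locally uniformly to $\kappa\Phi_0\int U^qU'=0$, and by the Bloch condition it also tends to zero near $T$. By (3.4), the contribution of one cell satisfies

$$\|K*(S(v)\psi\mathbf 1_I)\|_{L^1}\le\frac\kappa\varepsilon\Big|\int_IS(v)\psi\Big|+\operatorname{Var}(K)\int_I|y\,S(v)\psi|\le M.$$

Only boundedly many cells contribute on $[1,T-1]$, so $\int_1^{T-1}\gamma|G|\to0$.

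The quotient $f=\psi/z$ solves $(z^2f')'=z^2\big(\lambda f+C'(v)G/z\big)$. Hence

$$f=\psi(1)(1-\zeta)+\psi(T-1)\,\zeta+E,\qquad \zeta(y)=\frac{\int_1^yz^{-2}}{\int_1^{T-1}z^{-2}},$$

where $E$ vanishes at both ends. The Dirichlet Green function with pole $t$ is bounded by $\gamma(t)/z(t)^2$, so

$$\|E\|_\infty\le M|\lambda|T\,\|f\|_\infty+M\int_1^{T-1}\gamma|G|.$$

It follows that $|\psi|\le Mz$ and that $E\to0$ uniformly.

Because $L<2\ell$, we can fix $L-\ell<x_1<x_2<L/2$. Put $y_i=x_i/\varepsilon$. By (3.1), $\zeta(y_2)\le\gamma(y_2)z(Y-1)^2/z(y_2)^2\to0$. Thus

$$\psi=\big(U'(1)+o(1)\big)\,z\qquad\text{uniformly on }[1,y_2]. \tag{3.8}$$

*Step 4: the sign of the interaction.* Define the $\theta$-independent number

$$\Gamma=\int_1^YzS(v)Q'.$$

We have $Q(R_1)\to0$, while $Q(y_1)\ge M^{-1}$ because $L-x_1<\ell$. Since $zS(v)$ decreases on $[R_1,Y]$,

$$\Gamma\ge M^{-1}z(y_1)S(v(y_1))>0.$$

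As $z(y_2)/z(y_1)\to0$ and $0\le v''(Y)\le MS(v(Y))$, both $\int_{y_2}^YzS(v)Q'$ and $v''(Y)\psi(Y)$ are $o(\Gamma)$.

Restricting the integral defining $\Gamma$ to $[2,3]\subset(0,R)$ gives $\Gamma\ge M^{-1}Q'(2)$. By (3.6), it follows that $\int_{-Y}^1|\psi|S(v)Q'\le MQ'(1)=o(\Gamma)$. Together with (3.8),

$$\int_I\psi S(v)Q'=\big(U'(1)+o(1)\big)\Gamma.$$

The integral with $j=-1$ has the same asymptotics, since $-\psi(-y)$ is the transposed eigenfunction for $-\theta$. So (3.3) gives

$$\frac{\lambda(\theta)}\Gamma\longrightarrow\frac{2U'(1)}{\int U'^2}\,(1-\cos\theta)$$

locally uniformly in $\Omega$. We divide by $1-\cos\theta$ as in Theorem 2. Since $U'(1)<0$, the pattern is stable. ∎

Ecologically, each patch reaches its neighbour's range at distance $L-\ell$, before the two tails meet at distance $L/2$. Competitive repulsion therefore dominates the diffusive coupling.

## 4 Consequences

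### 4.1 The Busse balloon of the GOS model

By Theorems 1 and 3, every compact interval of wavenumbers in $(\pi/\ell,2\pi/\ell)$ lies in the Busse balloon for all sufficiently large $a$. The balloon is thus unbounded for every kernel and all $b,c_0,D>0$. Asymptotically, the patches have width $2\pi\sqrt{D/a}$ and height

$$A\sim\frac{2c_0\,a^{3/2}}{3\pi b\,\Phi_0(0)\sqrt D}.$$

Theorem 2 locates the short-wave edge for the four kernels of [4]. Take $\ell=1$ and $L<1$, excluding the resonant values $L=1/n$.

The top-hat, parabolic and triangular kernels are concave on $(0,1)$, so $\Phi_2\le0$. For the last two, $\Phi_1'(0)\ne0$, and hence $\Lambda(0)<0$. For the top-hat, $\Phi_0$ is a multiple of a Dirichlet kernel, and $\Delta<0$ at its zeros. All these patterns are unstable.

For the cosine kernel, $\phi\propto1+\cos\pi x$, and the constant factor does not affect signs. If $L<1/2$, the mean of $\Delta$ is $\phi(0)-\Phi_0(0)/2<0$, so the pattern is unstable. If $1/2<L<1$, put $\sigma=-\cos\pi L$. Then

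$$\Delta=\sigma+2(1-\sigma)\cos\theta,\qquad \frac{\Delta\Lambda}{2\pi^2}=\sigma\Delta-2(1-\sigma^2)(1+\cos\theta).$$

The second expression is affine in $\cos\theta$. It equals $3\sigma^2+2\sigma-4$ at $\theta=0$ and $\sigma(3\sigma-2)$ at $\theta=\pi$. The pattern is therefore stable for $\sigma>(\sqrt{13}-1)/3$ and unstable below this value. The threshold wavelength is

$$L_*=\frac\ell\pi\arccos\frac{1-\sqrt{13}}3\approx0.835\,\ell.$$

**Table 1.** Patch patterns of the GOS model at fixed $L$ as $D/a\to0$, excluding $L=\ell/n$.

| Kernel | Unstable | Stable |
|---|---|---|
| top-hat, parabolic, triangular | $L<\ell$ | $\ell<L<2\ell$ |
| cosine | $L<L_*$ | $L_*<L<2\ell$ |

### 4.2 The phase of the competitive pressure

The conjecture in [4] states that, in any stable pattern, $\phi*c(u)$ is strongest between patches if $\hat\phi(k)<0$ and within patches if $\hat\phi(k)>0$. By Theorem 1,

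$$P(x/\varepsilon)\longrightarrow\frac p{\Phi_0(0)}\sum_j\phi(x-jL)$$

wherever the summands are continuous. Both halves of the conjecture fail for the GOS model. We again take $\ell=1$.

First take the parabolic kernel. Then $\hat\phi(k)=3(\sin k-k\cos k)/k^3$ is positive below its first zero $k_*\approx4.493$. Choose $L$ between $2\pi/k_*\approx1.398$ and $\sqrt2$. The pattern is stable and $\hat\phi(2\pi/L)>0$. Yet the ratio of mid-gap pressure to in-patch pressure tends to $2-L^2/2>1$.

Next take $\phi\propto\mathbf 1_{|x|<1}+2(1-10|x|)_+$ and $L=4/3$. The pattern is stable, and the unnormalized transform at $k=3\pi/2$ is at most $-4/(3\pi)+1/5<0$. Yet the limiting pressure has its strict maximum at the patch, where it is $3/2$ times its mid-gap value.

The sign of $\hat\phi(k)$ fixes the phase of the first harmonic of the pressure, but higher harmonics can move the maximum.

### 4.3 Stable patterns without a Turing instability

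Take $a=1$, $c(u)=u^2$ and the triangular kernel. Let $s$ satisfy (2.2), with $s(u)=u$ for $u\le2$. The only positive uniform state is $\bar u=1$. Its growth rates $-2\hat\phi(k)-Dk^2$ are negative for every $k$ and every $D>0$, so neither Turing mechanism of [4] operates. Nevertheless, Theorem 3 gives stable patterns for small $D$.

Some outpacing is necessary, however. Let $s(u)=bu$ and $\hat\phi\ge0$. Following the argument for Fisher-KPP in [18], multiply the steady equation by $(c(u)-\bar c)/u$, with $\bar c=a/b$, and integrate over a period:

$$-D\int\frac{uc'(u)-c(u)+\bar c}{u^2}\,u_x^2=b\int(c(u)-\bar c)\;\phi*(c(u)-\bar c)\ge0.$$

Every positive periodic steady state is then constant. The condition $q<1$ therefore cannot be dropped.

## 5 Discussion

The analysis in [4] shows that growth outpacing susceptibility destabilizes uniform vegetation under any kernel. For the class (2.1)–(2.3), we have shown that it also sustains stable patterns under any kernel, over the whole band $\ell<L<2\ell$. This band was long suggested by the exclusion-zone argument, but it does not require a box-like kernel. By Table 1 and the gap bound in Section 3.1, no larger open band of patch patterns is stable for all kernels.

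The results have several limits:

- They do not cover logistic growth or linear competitive impact. In particular, we do not prove that the Fisher-KPP balloon is unbounded.
- We do not classify resonant wavelengths, wavelengths that shrink with $\varepsilon$, or patterns with several patches per period.
- The threshold for $\varepsilon$ is not explicit.
- Stability on the whole line is spectral; nonlinear stability is obtained on periodic domains.

The two stabilizing mechanisms act on very different time scales. In the original variables, directly competing patches restore equal spacing at a rate of order $D$, whereas for $L>\ell$ the rate is exponentially small. This suggests that widely spaced patches can remain irregular for a long time even when the regular pattern is stable.

## Appendix A: Proof of Theorem 1

### A.1 Construction

We prescribe the value $h=v(1)$ and adjust it until $v'$ has no jump at $y=1$. Choose constants with

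$$\rho_0U(1)<h_-<U(1)<h_+<\rho_0<1.$$

Fix $\ell'\in(L/2,\ell)$ and $0<p_0<\min\{p\rho_0^{1-q},\,p\phi(\ell')/\Phi_0(0)\}$. Let $\underline P=p\rho_0^{1-q}$ on $[0,\varepsilon^{-1/2}]$, and $\underline P=p_0$ on the rest of $[0,Y]$. For $v$ extended evenly and periodically, put $P[v]=\max\{K*C(v),\underline P\}$.

Take $\eta>0$ so small that $h_++\eta<\rho_0$, $\ ph_+^{1-q}+\eta^{1-q}<p\rho_0^{1-q}$ and $3\eta^{1-q}<p_0$. Define

$$\bar v=(h_++\eta)\frac{\cos y}{\cos1}\ \text{ on }[0,1],\qquad \bar v=h_+U(y-1)+\eta\ \text{ on }[1,Y].$$

The expression $\bar v''+\bar v$ vanishes on $(0,1)$, is at most $(ph_+^{1-q}+\eta^{1-q})\bar v^q$ on $(1,1+R)$, and equals $\eta$ beyond. Hence $\bar v''+\bar v\le\underline PS(\bar v)$ on both sides of $1$ for small $\varepsilon$.

For continuous $v$ with $0\le v\le\bar v$, and $h\in[h_-,h_+]$, solve on $(0,1)$ and on $(1,Y)$

$$-\tilde v''+\alpha\tilde v=(\alpha+1)v-P[v]S(v),\qquad \tilde v(1)=h,\qquad \tilde v'(0)=\tilde v'(Y)=0.$$

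Here $\alpha$, which may depend on the parameters, is so large that $\xi\mapsto(\alpha+1)\xi-P[v]S(\xi)$ always increases on $[0,\max\bar v]$. The maximum principle gives $0\le\tilde v\le\bar v$.

Let $J=\tilde v'(1+)-\tilde v'(1-)$, and let $\tilde h$ be the point of $[h_-,h_+]$ nearest to $h+J$. The map $(v,h)\mapsto(\tilde v,\tilde h)$ is continuous and compact, so Schauder's theorem gives a fixed point. It satisfies $J=0$ if $h$ is interior, $J\ge0$ if $h=h_+$, and $J\le0$ if $h=h_-$.

**The limit.** On $[1+R,Y]$ we have $v\le\eta$, hence $v''\ge v$ and $v\le Me^{-y}$. So $P[v]$ and $v''$ are bounded, and $v\to V$ in $C^1_{\rm loc}$ on each side of $1$. Uniformly on $[0,\varepsilon^{-1/2}]$, we have $K*C(v)\to p\int V^r/\int U^r$. Where $V>0$ and $y\neq1$, the limit solves

$$V''+V=p\rho^{1-q}V^q,\qquad \rho^{1-q}=\max\Big\{\rho_0^{1-q},\ \frac{\int V^r}{\int U^r}\Big\}. \tag{A.1}$$

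The energy $\mathcal E=V'^2+V^2-\rho^{1-q}V^{1+q}$ is constant on each side of $1$. On the right, $\mathcal E=0$ and $V<\rho$. Thus $V$ decreases until it vanishes, with

$$y-1=\int_{V(y)}^h(\rho^{1-q}\xi^{1+q}-\xi^2)^{-1/2}\,d\xi.$$

Regarding $h$ and $\rho$ as independent, $V$ is non-decreasing in $h$ and non-increasing in $\rho$. On the right this follows from the formula. On $[0,1]$ it follows from the maximum principle for $\partial_y^2+1$, which is valid because $1<\pi/2$. For $h=\rho U(1)$ we have $V=\rho U$.

The limiting jump has the sign of $h-\rho U(1)$:

- If $h>\rho U(1)$, then $V(0)>\rho$. So $\mathcal E>0$ and $V'<0$ on $(0,1]$, which gives $J>0$.
- If $h<\rho U(1)$, then $V(0)<\rho$. Either $\mathcal E<0$ on $[0,1]$, or $V(0)=0$ and $V'(1-)>0$. Both cases give $J<0$.

**Excluding the endpoints.** Suppose $h=h_+$ along a sequence. Then $h_+\ge\rho U(1)$, so $V\ge\rho U$. By (A.1), $\rho^{1-q}\ge\rho^r$, so $\rho\le1$. Monotonicity now gives $V\ge U$ with $V\ne U$, and (A.1) forces $\rho>1$, a contradiction.

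If $h=h_-$, then $h_-\le\rho U(1)$, so $\rho>\rho_0$. The same argument applies with the inequalities reversed.

Thus $J=0$ for small $\varepsilon$. In the limit, $V=\rho U$ with $\rho>\rho_0$, and (A.1) gives $\rho=1$. Hence $K*C(v)\to p$ on $[0,\varepsilon^{-1/2}]$, while on all of $I$

$$K*C(v)\ge\kappa\,\phi(L/2+\varepsilon R)\int_{-R}^RC(v)>p_0. \tag{A.2}$$

The truncation is therefore inactive, and $v$ is a steady state of (2.5). It is positive by uniqueness for ordinary differential equations, and $v-U\to0$ uniformly on $I$.

### A.2 Tail estimates

Every patch pattern satisfies (A.2). For a small fixed $\delta$, the ratio $S(v)/v$ is large on $[R-\delta,Y]$, so $v''\ge\frac12p_0S(v)$ there. Thus $v$ decreases and $S(v)/v$ is non-decreasing on this interval. From any of its points $y$, estimate (3.1) applies with $\omega^2=p_0S(v(y))/(2v(y))$.

Fix $q'\in(q,1)$ and $u_0$ such that $us'/s\le q'$ for $u\ge u_0$. Then $S(v)\ge v^{q'}$ for $u_0/A\le v\le1$. As long as $v\ge u_0/A$, it therefore halves within a distance $Mv^{(1-q')/2}$. These distances form a geometric series and $v(R)\to0$, so $Av\le u_0$ beyond $R+o(1)$.

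From there on, (3.1) holds with $\omega^2=\frac12p_0(A/u_0)^{1-q'}\to\infty$. In particular, $Av\to0$ on $[R_1,Y]$, faster than any fixed exponential in $y$. Now

$$S(v)\le\frac{s'(0)Av}{s(A)},\qquad S'(v)=\frac{A\,s'(Av)}{s(A)},\qquad \frac{A}{s(A)}\to\infty.$$

After decreasing $\omega$ if necessary, these give (c) and the bounds on $v$, $S(v)$ and $C'(v)$ in (b).

Dominated convergence gives $P\le M$ and $P\to p$ locally uniformly. The equation then gives the bound on $v'$ and its convergence. Finally, $v\to U$ in $C^2[0,R-\delta]$ and $U''(0)<0$, so $v$ also decreases on that interval. ∎

## Appendix B: Convergence of the spectrum

**Proof of Lemma 1.** On $[R_1,Y]$, Kato's inequality gives $|w|''\ge(\omega^2-|\lambda|)|w|-|f|$. Comparison with $Me^{-\beta y}$ proves the decay. In the Bloch case, compare instead with $M(e^{-\beta y}+e^{-\beta(T-y)})$ on $[R_1,T-R_1]$. Negative $y$ is treated in the same way.

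Testing the equation with $\bar w$ times a squared cut-off bounds $\int|w'|^2+W|w|^2$ on bounded intervals. A subsequence therefore converges uniformly. The limit vanishes for $|y|>R$, because $W\to\infty$ there.

On compact subsets of $(-R,R)$ we have $W\to pqU^{q-1}$, so the limiting equation holds in distributions. By Hardy's inequality it holds in the form sense on $H_0^1$. ∎

In particular, limits of eigenvalues of $\mathcal L_\theta$ are eigenvalues of $\mathcal N_\theta$.

**Proof of Lemma 3.** (i) Let $\lambda_0>0$ be the eigenvalue from Lemma 2. Take a closed disc about it in $\operatorname{Re}\lambda>0$ containing no other eigenvalue of $\mathcal N_\theta$. Suppose that, along a sequence, the disc contains no eigenvalue of $\mathcal L_\theta$.

For $f\in C_c^\infty(-R,R)$, the functions $(\mathcal L_\theta-\lambda)^{-1}f$ are uniformly bounded for $\lambda$ on the boundary circle. Otherwise, normalization and Lemma 1 would produce an eigenvalue of $\mathcal N_\theta$ on that circle. By the maximum modulus principle they are also bounded at $\lambda_0$.

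Lemma 1 then puts every such $f$ in the range of $\mathcal N_\theta-\lambda_0$. This contradicts the Fredholm alternative.

(ii) By Lemma 2 and continuity, we can choose a connected symmetric $\Omega$ and a disc $|\lambda|\le\delta$ in which the only eigenvalue of $\mathcal N_\theta$, for $\theta\in\overline\Omega$, is the simple eigenvalue $0$. For small $\varepsilon$, no eigenvalue of $\mathcal L_\theta$ lies on the boundary circle.

After conjugation by $e^{i\theta y/T}$, the operators $\mathcal L_\theta$ form a holomorphic family with fixed domain and compact resolvent. Their total multiplicity in the disc is thus independent of $\theta$ [19, Ch. VII].

At $\theta=0$ parity is preserved, and Lemma 1 excludes even eigenfunctions with eigenvalue in the disc. If the multiplicity exceeded one, there would be an odd $w\ne0$, orthogonal to $v'$, with $(\mathcal L_0-\lambda)w=\alpha v'$ and $|\lambda|\le\delta$. Normalize so that $\max\{\|w\|_\infty,|\alpha|\}=1$.

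In the limit, $(H_0-\lambda_0)w_0=\alpha_0U'$ and $w_0\perp U'$. Pairing with $U'$ gives $\alpha_0=0$, and then $w_0=0$, a contradiction.

The eigenvalue $\lambda(\theta)$ in the disc is therefore simple and holomorphic, with $\lambda(0)=0$. Reflection and complex conjugation give its symmetries.

Finally, for real $\theta$ the operator $H$ is self-adjoint with $H\le1$. The non-local term is uniformly bounded on $L^2(I)$, by Theorem 1(b). Eigenvalues with $\operatorname{Re}\lambda\ge0$ are thus bounded. For $|\theta|\le\theta_1$ they tend to $0$ by Lemmas 1 and 2, so they coincide with $\lambda(\theta)$. ∎

## Appendix C: The limiting eigenvalue problem

**Proof of Lemma 2.** Put $\nu=m-1\ge1$ and $\xi=\cos^2(y/m)$. Then $H_0=\partial_y^2+1-\nu(\nu-1)/(m^2\xi)$ is a Pöschl–Teller operator. Its even eigenfunctions and eigenvalues are

$$e_j=\xi^{\nu/2}P_j^{(\nu-1/2,\,-1/2)}(1-2\xi),\qquad \mu_j=1-\frac{(\nu+2j)^2}{m^2},\qquad j\ge0,$$

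where the $P_j$ are Jacobi polynomials. In particular, $\mu_0>0$ and $\mu_1<-\mu_0$.

Set $\chi=\Phi_0(\theta)/\Phi_0(0)$. A number $\lambda\ne\mu_0$ with $\operatorname{Re}\lambda\ge0$ is an even eigenvalue of $\mathcal N_\theta$ exactly when $\chi F(\lambda)=1$, where

$$F(\lambda)=\frac{rp}{\int U^r}\big\langle U^{r-1},(H_0-\lambda)^{-1}U^q\big\rangle=\sum_{j\ge0}\frac{b_j}{\mu_j-\lambda}.$$

Here $b_0>0$, the series $\sum b_j$ converges absolutely, and its sum is a positive multiple of $\int U^{r-1+q}$. The identity $H_0U=p(1-q)U^q$ gives $F(0)=r/(1-q)$.

We show that all partial sums of the $b_j$ are positive. Write $(\cdot)_j$ for the rising factorial. Rodrigues' formula and the Jacobi norm formula [20, §4.3] give, up to positive factors independent of $j$,

$$\langle\xi^{\nu/2+\beta},e_j\rangle\propto\frac{(-\beta)_j(\frac12)_j}{j!\,(\nu+1+\beta)_j},\qquad \|e_j\|^2\propto\frac{(\nu+\frac12)_j(\frac12)_j}{(\nu+2j)\,j!\,(\nu)_j}.$$

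The function $U^q$ corresponds to $\beta=-\frac12$, and $U^{r-1}$ to $\beta=\frac12(m(r-2)+1)$. With the latter value,

$$b_{j+1}=\left[\frac{\nu+2j+2}{\nu+2j}\cdot\frac{2j+1}{2\nu+2j+1}\right]\left[\frac{(\nu+j)(j+\frac12)}{(\nu+j+\frac12)(j+1)}\right]\frac{j-\beta}{j+\nu+1+\beta}\;b_j.$$

Both brackets lie in $(0,1]$, and the last fraction has modulus less than one. The terms thus alternate with decreasing modulus up to some index, after which they keep one sign or vanish. The partial sums are positive in the alternating range, and then converge monotonically to a positive total. So all of them are positive.

For $\operatorname{Re}\lambda\ge0$, the distances $|\mu_j-\lambda|$ increase strictly with $j$. Summation by parts therefore gives

$$\sum_j\frac{b_j}{|\mu_j-\lambda|^2}>0.$$

This sum equals $\operatorname{Im}F/\operatorname{Im}\lambda$ for non-real $\lambda$, and $F'(\lambda)$ for real $\lambda$. Consequently, all even eigenvalues with $\operatorname{Re}\lambda\ge0$ are real. Moreover, $F$ maps $[0,\mu_0)$ increasingly onto $[r/(1-q),\infty)$, and $(\mu_0,\infty)$ onto $(-\infty,0)$.

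Pairing with $e_0$ shows that $\mu_0$ is an eigenvalue exactly when $\chi=0$. So there is no even eigenvalue with $\operatorname{Re}\lambda\ge0$ if $\chi>(1-q)/r$, and there is a positive one if $\chi<(1-q)/r$. These are the conditions $\Delta>0$ and $\Delta<0$. ∎
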